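\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ph\varphi
\newcommand\ep\varepsilon
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ka\kappa
\newcommand\si\sigma
\newcommand\De\Delta
\newcommand\La\Lambda
\newcommand\x{{\bar X}}
\newcommand\rx{{\R[\x]}}
\newcommand\cL{\mathcal L}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\ee{\mathbf e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Putinar's Positivstellensatz]
{Nearly linear degree bounds for Putinar's Positivstellensatz, uniform in the constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

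\begin{abstract}
Let $g_1,\dots,g_m$ be normalized polynomials of degree at most $D$, among them the $1-X_j^2$, which define a non-empty set $S=\{g_1\ge0,\dots,g_m\ge0\}\subseteq\R^n$. Let $f$ have degree $d$ and satisfy $1\le f\le\ka$ at all points of the unit hypercube where the constraints hold up to an error $\de$. We show that $f$ has a Putinar representation of degree
$(D+d\sqrt\ka)(m+\log(2Dd\ka/\de))^c$, where $c$ depends only on $n$. For a fixed archimedean description of a set $S$ which is the closure of its interior, this gives degree $O(d\sqrt\ka\log^c(2d\ka))$ with $\ka=\max_Sf/\min_Sf$. This bound is optimal up to the logarithm and involves no norm of $f$ outside of $S$. We also show that it fails without the assumption on the interior.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rx$ be the ring of real polynomials in $\x=(X_1,\dots,X_n)$. We write $\|f\|_\infty$ for the maximum of $|f|$ on $[-1,1]^n$ and $T_k$ for the $k$-th Chebyshev polynomial. A tuple $\bar g=(g_1,\dots,g_m)$ of polynomials describes the set
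$$S(\bar g):=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_m(x)\ge0\}.$$
With $g_0:=1$, put
$$M(\bar g,k):=\Big\{\sum_{i=0}^m\si_ig_i\ \Big|\ \si_i\text{ a sum of squares in }\rx,\ \deg(\si_ig_i)\le k\Big\}.$$
The union $M(\bar g)$ of these cones is the \emph{quadratic module} generated by $\bar g$. It is \emph{archimedean} if it contains $N-\sum_jX_j^2$ for some $N\in\N$.

\begin{theorem}[Putinar \cite{put}]\label{putinar}
If $M(\bar g)$ is archimedean, then it contains every polynomial which is positive on $S(\bar g)$.
\end{theorem}

We ask how large $k$ must be for such a polynomial $f$ to lie in $M(\bar g,k)$. Denote by $f^*$ the minimum of $f$ on $S(\bar g)$. Nie and Schweighofer gave the following answer. It uses a weighted coefficient norm $\|f\|$, for which $\|f\|_\infty\le2dn^d\|f\|$ in degree $d\ge1$.

\begin{theorem}[\cite{ns}]\label{nsbound}
Let $M(\bar g)$ be archimedean and $\emptyset\ne S(\bar g)\subseteq(-1,1)^n$. There is $c$, depending on $\bar g$, such that each $f$ of degree $d$ with $f^*>0$ lies in
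$M\big(\bar g,c\exp((d^2n^d\|f\|/f^*)^c)\big)$.
\end{theorem}

Baldi and Mourrain \cite{bm} removed the exponential function. Their bound was improved in \cite{bmp} and \cite{hvz}. In these results the exponents grow with the \L ojasiewicz exponent of $\bar g$. For fixed $\bar g$ and fixed $d$, the worst case is now known exactly.

\begin{theorem}[Zhao and Gan \cite{zg}]\label{zgbound}
For $\bar g$ as in Theorem \ref{nsbound} and $d\in\N$, there is $C$, depending on $\bar g$ and $d$, such that each $f$ of degree $d$ with $f^*>0$ lies in
$$M\left(\bar g,C\sqrt{\|f\|_\infty/f^*}\,\log^2(2\|f\|_\infty/f^*)\right).$$
For some $\bar g$ this order cannot be improved.
\end{theorem}

The same order was announced, with formal proofs, by Blomenhofer et al.\ \cite{bgh}. Theorem \ref{zgbound} leaves three questions. How does the degree depend on $\bar g$? How does it depend on $d$? And does the size of $f$ far from $S(\bar g)$ matter? The last point is significant because $\|f\|_\infty$ can exceed the maximum of $f$ on $S(\bar g)$ by a factor exponential in $d$, as $f=2+T_d(2X)$ on $[-\frac12,\frac12]$ shows.

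Our main theorem addresses all three questions. For $\de>0$, let
$$S_\de(\bar g):=\{x\in[-1,1]^n\mid g_1(x)\ge-\de,\dots,g_m(x)\ge-\de\}.$$

\begin{theorem}\label{main}
There is $c\ge1$, depending only on $n$, with the following property. Let $D\ge2$ and $0<\de\le1$. Let $\bar g$ satisfy $\deg g_i\le D$, $\|g_i\|_\infty\le1$ and $1-X_j^2\in M(\bar g,D)$ for all $i$ and $j$.
\begin{enumerate}[(i)]
\item If $S(\bar g)\ne\emptyset$, and $f$ has degree $d\ge1$ and satisfies $1\le f\le\ka$ on $S_\de(\bar g)$, then
$$f\in M\left(\bar g,\ (D+d\sqrt\ka)\Big(m+\log\frac{2Dd\ka}\de\Big)^c\right).$$
\item If $S_\de(\bar g)=\emptyset$, then $-1\in M\big(\bar g,D(m+\log(2D/\de))^c\big)$.
\end{enumerate}
\end{theorem}

No constant here depends on $\bar g$. The bound is nearly linear in the degrees of $f$ and of the constraints, and degeneracies of the description enter only through $\log(1/\de)$. For a fixed description we obtain the following.

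\begin{theorem}\label{fixed}
Let $M(\bar g)$ be archimedean and $\emptyset\ne S:=S(\bar g)\subseteq(-1,1)^n$, and let $c$ be as in Theorem \ref{main}. There is $C$, depending only on $\bar g$, such that the following holds for all $f$ of degree $d\ge1$ with $f^*>0$, where $\ka:=(\max_Sf)/f^*$.
\begin{enumerate}[(i)]
\item $f\in M\big(\bar g,Cd\sqrt\ka\,\log^c(2d\|f\|_\infty/f^*)\big)$.
\item If $S$ has an interior point, then $f\in M\big(\bar g,Cd\sqrt\ka\,(d+\log\ka)^c\big)$.
\item If $S$ is the closure of its interior, then $f\in M\big(\bar g,Cd\sqrt\ka\,\log^c(2d\ka)\big)$.
\end{enumerate}
\end{theorem}

Part (i) has the hypotheses of Theorem \ref{nsbound}, and the norm of $f$ now occurs only under a logarithm. Part (iii) allows arbitrary cusps and needs no constraint qualification. One would like to have its conclusion for all $S$. The next theorem shows that this is false, and that the factor $d\sqrt\ka$ is optimal. Its examples can be rescaled into $(-1,1)^n$ without changing any degree or value.

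\begin{theorem}\label{lower}
The following tuples generate archimedean quadratic modules.
\begin{enumerate}[(i)]
\item Let $\bar g=((1-X^2)^3)$, $d\ge1$ and $\ka\ge2$. If $1-T_d^2+1/\ka\in M(\bar g,k)$, then $k\ge d\sqrt\ka/3$.
\item Let $\bar g=(X,Y,1-X-Y,XY(2X+2Y-1))$ and $f=1+XY(2-2X-2Y)^d$. Then $S(\bar g)$ has interior points and $1\le f\le2$ on $S(\bar g)$. There is $c'>0$ such that, for large $d$, $f\in M(\bar g,k)$ implies $k\ge c'd^2$.
\item Let $\bar g=(X,Y,1-X-Y,-XY)$. The polynomials $1+aXY$ $(a\in\R)$ equal $1$ on $S(\bar g)$, but no $M(\bar g,k)$ contains all of them.
\end{enumerate}
\end{theorem}

Two things remain open. We do not determine the best exponent $c$. It is at least $2$ for $n\ge3$ by \cite{zg,bgh}, and for fixed $\bar g$ and $d$ Theorem \ref{zgbound} has the better logarithmic factor. Also, in the situation of Theorem \ref{fixed}(ii) with bounded $\ka$, we only locate the worst case between $d^2$ and $d^{c+1}$.

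Section \ref{optimization} translates Theorem \ref{fixed} into an error bound for polynomial optimization. Theorems \ref{main} and \ref{fixed} are proved in Section \ref{proof}, and Theorem \ref{lower} in Section \ref{examples}.

\section{Accuracy of Lasserre's relaxations}\label{optimization}

Lasserre \cite{las} approximates $f^*$ from below by the numbers
$$f_k^*:=\sup\{a\in\R\mid f-a\in M(\bar g,k)\},$$
each of which is the value of a semidefinite program. We can bound the error relative to the range of $f$ on the feasible set, uniformly in $f$.

\begin{theorem}
Let $\bar g$, $S$ and $c$ be as in Theorem \ref{fixed}(iii). There is $C'$, depending only on $\bar g$, such that for all $f$ of degree $d\ge1$ and all $k\ge2$ with $k\ge C'd\log^ck$,
$$0\le f^*-f_k^*\le\left(\frac{C'd\log^ck}k\right)^2\Big(\max_Sf-f^*\Big).$$
\end{theorem}

\begin{proof}
Take $C\ge1$ from Theorem \ref{fixed}. Put $C':=2\cdot3^cC$ and $\omega:=\max_Sf-f^*>0$. Define $\ka$ by $Cd\sqrt\ka(3\log k)^c=k$. Then $\ka\ge4$ and $2d\ka\le2k^2\le k^3$. The maximum of $f-f^*+\omega/(\ka-1)$ on $S$ is $\ka$ times its minimum, so this polynomial lies in $M(\bar g,k)$. Hence $f^*-f_k^*\le4\omega/\ka$, as claimed.
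\end{proof}

\section{The proof}\label{proof}

By duality, we have to show that a linear functional which is nonnegative on $M(\bar g,k)$ gives rise to a real point which almost satisfies the constraints. We use
\begin{itemize}
\item reweighting of the functional by squares, as in the work of Barak, Kothari and Steurer \cite{bks}, to concentrate it on an open subset of $\C^n$,
\item the $L^2$ estimates of H\"ormander and Skoda, to replace holomorphic functions on this set by polynomials of low degree, and
\item $n$ successive slides along holomorphic curves, which map the set to a finite set and produce the real point.
\end{itemize}

\subsection{Weights}

We use the following three theorems. In them, $\Psi$ is plurisubharmonic on $\C^N$, $|\cdot|$ is the Euclidean norm, integrals refer to Lebesgue measure, and $I$ is assumed to be finite.

\begin{itemize}
\item[(H1)] \cite[Theorem 4.4.2]{hor} If $\omega$ is a $\bar\partial$-closed $(0,1)$-form and $I=\int|\omega|^2e^{-\Psi}$, then $\omega=\bar\partial v$ for some $v$ with $\int|v|^2e^{-\Psi}(1+|z|^2)^{-2}\le I$.
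\item[(H2)] \cite[Theorem 4.4.3]{hor} Suppose that $|\Psi(z)-\Psi(z')|<1$ whenever $|z-z'|<1$. Let $a$ be holomorphic on a linear subspace $\Sigma$ of codimension $k$, and $I=\int_\Sigma|a|^2e^{-\Psi}$. Then $a$ has an entire extension $A$ with $\int|A|^2e^{-\Psi}(1+|z|^2)^{-3k}\le C_kI$, where $C_k$ depends only on $k$.
\item[(Sk)] \cite[Th\'eor\`eme 1]{sko} Let $b=(b_1,\dots,b_l)\ne0$ and $G$ be entire, $q=\min\{N,l-1\}$, $s>q$ and $I=\int|G|^2|b|^{-2s-2}e^{-\Psi}$. Then $G=\sum_\nu b_\nu h_\nu$ with entire $h_\nu$ such that $\int|h|^2|b|^{-2s}e^{-\Psi}\le\frac s{s-q}I$.
\end{itemize}

A set is \emph{symmetric} if it is invariant under complex conjugation. A holomorphic map $h$ on a symmetric open set is \emph{real} if $h(\bar z)=\overline{h(z)}$. All our data will be real and symmetric. Passing to $\frac12(h(z)+\overline{h(\bar z)})$, we may and do take the holomorphic functions constructed from them to be real.

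From now on, $\La$ is larger than a suitable constant depending only on $n$, and $\ell:=\log\La$. Constants implied by $O(\cdot)$ depend only on $n$.

\begin{definition}
Let $1\le K\le\La$. A \emph{weight of order $K$} is a plurisubharmonic function $\ph\colon\C^n\to\R$ with Lipschitz constant $\La$ such that $\ph(\bar z)=\ph(z)$,
$$\ph(z)\ge10n\log(\La(1+|z|)),$$
and $\ph(z)-K\log(1+|z|)$ is bounded above. For real $J\ge1$ we put
$$B_J=B_J(\ph):=\{a\in\rx\mid|a|\le e^{J\ph}\text{ on }\C^n\}.$$
\end{definition}

Elements of $B_J$ have degree at most $JK$. We have $B_JB_{J'}\subseteq B_{J+J'}$, and $B_1$ contains $\La^{10n}$ and the $X_j$. Let $J\le\La$, so that $J\ph$ changes by at most $1$ over distances at most $\La^{-2}$. Cauchy's estimate gives
\begin{equation}\label{derivative}
\partial_jB_J\subseteq\La^3B_J.
\end{equation}
For real entire $a$, the mean value inequality and Liouville's theorem give
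\begin{equation}\label{meanvalue}
\int|a|^2e^{-2J\ph}\le1\implies a\in B_{J+1}.
\end{equation}
The set $B_J$ is the unit ball of a normed space of dimension at most $\La^{3n}/2$. Choose a basis $(e_\nu)$ in $B_J$ with maximal determinant. By Cramer's rule, each element of $B_J$ is a combination of the $e_\nu$ with coefficients in $[-1,1]$. We call $(e_\nu)$ a \emph{good basis} of $B_J$.

\begin{lemma}\label{products}
Let $1\le J\le\La-4$.
\begin{enumerate}[(i)]
\item Each $a\in B_{2J}$ is a sum of at most $\La^{3n}$ products of two elements of $B_{J+2}$. Hence, if $2^s\le\La$, each element of $B_{2^s+4}$ is a sum of at most $\La^{3n(2^s-1)}$ products of $2^s$ elements of $B_5$.
\item If $J\ge8$ and $a\in B_J$, then $a(x)-a(y)=\sum_j(x_j-y_j)h_j(x,y)$, where each $h_j$ is a sum of at most $\La^{9n}$ products $a_1(x)a_2(x)a_3(y)a_4(y)$ with $a_1,\dots,a_4\in B_J$.
\end{enumerate}
\end{lemma}

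\begin{proof}
Write $w=(x,y)\in\C^{2n}$ and $\Phi(w):=\ph(x)+\ph(y)$, so that $e^{\Phi}\ge\La^{20n}(1+|w|)^{10n}$. First let $J'\le\La$ and let $A$ be a real polynomial with $|A|\le e^{J'\Phi}$. For each $y$ we have $e^{-J'\ph(y)}A(\cdot,y)\in B_{J'}+\sqrt{-1}B_{J'}$. Expansion in a good basis gives $A=\sum_\nu e_\nu(x)A_\nu(y)$ with $A_\nu\in2B_{J'}$. Therefore
\begin{equation}\label{tensor}
A\text{ is a sum of at most $\La^{3n}$ products $a'(x)a''(y)$ with }a',a''\in B_{J'}.
\end{equation}

(i) View $a$ as a function on the diagonal $x=y$. Apply (H2) with $\Psi=2(J+1)\Phi$ in the coordinates $\La^3w$. This gives an entire $A$ with $A(x,x)=a(x)$ and
$$\int|A|^2e^{-2(J+1)\Phi}(1+\La^6|w|^2)^{-3n}\le1.$$
The mean value inequality on balls of radius $\La^{-3}$ yields
$$|A|^2\le O(\La^{30n})(1+|w|)^{6n}e^{2(J+1)\Phi}\le e^{2(J+2)\Phi}.$$
Now use (\ref{tensor}) and set $y=x$. The second claim follows by induction on $s$.

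(ii) Let $G:=a(x)-a(y)$. Then $|G|\le|x-y|e^{(J+1)\Phi}$. This follows from (\ref{derivative}) if $|x-y|\le\La^{-2}$, and from $|G|\le2e^{J\Phi}$ otherwise. Apply (Sk) with $b=x-y$, $s=n-\frac12$ and $\Psi=2(J+2)\Phi$. Here $I\le\int|x-y|^{1-2n}e^{-2\Phi}\le1/(2n)$. Since $|x-y|^{2n-1}\le e^{2\Phi}$, we get $G=\sum_j(x_j-y_j)h_j$ with $\int|h|^2e^{-2(J+3)\Phi}\le1$. The mean value inequality gives $|h_j|\le e^{(J+4)\Phi}$. Apply (\ref{tensor}) and then (i) to both factors, noting that $(J+4)/2+2\le J$.
\end{proof}

The next lemma says that logarithmically many Taylor coefficients determine how far an implicitly defined curve can be continued.

\begin{lemma}\label{continuation}
Let $8\le J\le\La-4$, $Q\ge\La^{10n}$ and $T\in\N$ with $2^T\ge Q^{30n}$. Suppose that the components of $U\colon\C^n\to\C^n$ and its Jacobian determinant $\De$ lie in $B_J$. Let $z,v\in\C^n$ with $|\De(z)|\ge1/Q$, and let $\ga$ be the holomorphic germ with $\ga(0)=z$ and $U(\ga(t))=U(z)+tv$. Assume that the Taylor coefficients of orders $0,\dots,T$ of $a\circ\ga$ have modulus at most $Q$ for all $a\in B_J$, and at most $2|\De(z)|$ for $a=\De$.

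Then $\ga$ is holomorphic near the disc $|t|\le\frac14$. On this disc $|\De\circ\ga|\ge1/(4Q)$, and for $a\in B_J$ the function $a\circ\ga$ differs by at most $Q^{-2}$ from its Taylor polynomial of order $T$.
\end{lemma}

\begin{proof}
Let $|t|\le\frac14$ be a point in the disc of convergence of $\ga$, and $y:=\ga(t)$. For a complex polynomial $a$, let $\theta(a)$ be the value at $t$ of the Taylor polynomial of order $T$ of $a\circ\ga$. Put
$$\ep=\ep(t):=\max_{a\in B_J}|\theta(a)-a(y)|,\qquad\eta_j:=\theta(X_j)-y_j,\qquad E:=\ep^2+2^{-T}.$$
Suppose that $\ep\le\frac12Q^{-10n}$. Then $|a(y)|\le2Q$ and $|\partial_ja(y)|\le Q^2$ for $a\in B_J$, and
$$|\De(y)|\ge\tfrac13|\De(z)|-\ep\ge1/(4Q).$$
On products of $k\le3$ elements of $B_J$, the linear map $\theta$ is multiplicative up to an error $O(Q^k2^{-T})$, which comes from the omitted powers of $t$. Hence
$$\theta((X_j-y_j)a_1a_2)=\eta_ja_1(y)a_2(y)+O(Q^3E)\qquad(a_1,a_2\in B_J).$$
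Apply $\theta$, in the variable $x$, to the identity of Lemma \ref{products}(ii). Since $h_j(y,y)=\partial_ja(y)$, we obtain
\begin{equation}\label{linearized}
\theta(a)-a(y)=\sum_j\partial_ja(y)\eta_j+O(Q^6E)\qquad(a\in B_J).
\end{equation}
The left side vanishes for the components of $U$, because $U\circ\ga$ is affine. Cramer's rule gives $\eta_j=O(Q^{2n+5}E)$. Inserting this in (\ref{linearized}) gives $\ep\le Q^{10n}(\ep^2+2^{-T})$, and therefore $\ep\le2Q^{-20n}$.

As $\ep(0)=0$ and $\ep$ is continuous, this bound holds for all $t$ under consideration. So $\ga(t)$ stays in a compact set on which $\De\ne0$. At the points of this set, $U$ has local inverses defined on balls of a fixed radius. Thus the radius of convergence of $\ga$ cannot be at most $\frac14$.
\end{proof}

\subsection{From functionals to points}

Let $\cL(k)$ be the set of linear maps $L\colon\rx\to\R$ with $L(1)=1$ which are nonnegative on $M(\bar g,k)$. Such an $L$ satisfies the Cauchy--Schwarz inequality for polynomials of degree at most $k/2$. In particular, $L(a^{2j})^{1/j}$ is nondecreasing in $j$ as long as $2j\deg a\le k$. If $L\in\cL(k+2\deg s)$ and $L(s^2)>0$, then the \emph{reweighting} $a\mapsto L(s^2a)/L(s^2)$ lies in $\cL(k)$. Using $s^2+\ep$ instead of $s^2$ and letting $\ep\to0$, we see that
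\begin{equation}\label{squares}
L(h)\ge0\text{ for all }L\in\cL(k)\implies L(s^2h)\ge0\text{ for all }L\in\cL(k+2\deg s).
\end{equation}
We say that a weight $\ph$ is \emph{controlled in degree $r$} if
$$L(a^2)\le\La^{120n}\qquad\text{for all $a\in B_5(\ph)$ and $L\in\cL(r)$.}$$

\begin{proposition}\label{rounding}
There is $c_1$, depending only on $n$, with the following property. Let $\La\ge c_1$, $m\le\ell$ and $p:=\lceil\ell^{c_1}\rceil$. Let $\ph$ be a weight of order $K$ which is controlled in degree $r$, with $g_1,\dots,g_m\in B_1$. Let $L\in\cL(r+20Kp)$ and $a,b\in B_{10}$ with $L(b^{2p})\le(9/10)^{2p}$. Then there is $x\in\R^n$ such that
$$g_i(x)\ge-1/\La\quad\text{for all $i$},\qquad|b(x)|<1,\qquad L(a^2)\le2a(x)^2+2.$$
\end{proposition}

The proof takes the rest of this subsection. Suppose that the proposition is false, and fix a counterexample for each of the values $c_1=1,2,3,\dots$. \emph{Until the end of the subsection, every object is a sequence indexed by these counterexamples, and assertions refer to all large indices.} Note that $\La\to\infty$.

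A number is \emph{moderate} if it is at most $\ell^C$ for some $C$ independent of the index. It is \emph{quasipolynomial} if it is at most the exponential of a moderate number. A positive integer $p$ is \emph{long} if $\log p/\log\ell\to\infty$. A \emph{state} is an element of $\cL(r+Kp)$ for some long $p$.

A family of polynomials is \emph{admissible} if it has quasipolynomially many members and lies in $B_J$ for a moderate $J$. Admissibility is preserved by moderate products, by derivatives of moderate order, and by linear combinations whose length and coefficients are quasipolynomial.

By (\ref{squares}), a product $\pi$ of $j$ elements of $B_5$ satisfies $L(\pi^2)\le\La^{120nj}$ for $L\in\cL(r+10Kj)$. Together with Lemma \ref{products}(i), this shows that for each moderate $J$ there are a quasipolynomial $Q\ge1$ and a moderate $p_0$ with
\begin{equation}\label{bounded}
L(s^2a^2)\le Q^2L(s^2)\qquad\text{for $a\in B_J$, $s\in\rx$, $L\in\cL(r+Kp_0+2\deg s)$.}
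\end{equation}
For a state $L$, write $a\preceq_L\be$ if there is a long $p$ such that $L(a^{2j})\le\be^{2j}$ for $1\le j\le p$. For a family of such relations we require a common $p$.

\begin{definition}
A symmetric open set $\Omega\subseteq\C^n$ is \emph{charged} if there are a state $L$, an admissible family $(b_\nu)$ and $0<\ep<1$ with $1/\ep$ moderate, such that $b_\nu\preceq_L1-\ep$ for all $\nu$ and
$$\{z\in\C^n\mid|b_\nu(z)|<1\text{ for all }\nu\}\subseteq\Omega.$$
\end{definition}

Replacing the $b_\nu$ by moderate powers, we can improve $1-\ep$ to the reciprocal of any given quasipolynomial number. Our aim is to find a real point in each charged set. We first find a complex one, by iterating (Sk) as in the proof of the Brian\c con--Skoda theorem.

\begin{lemma}\label{nonempty}
Charged sets are non-empty.
\end{lemma}

\begin{proof}
Otherwise $|b|\ge1$ on $\C^n$ for infinitely many indices, where $b=(b_1,\dots,b_N)$. We may assume that $b_\nu\preceq_L1/(2(n+1)N)$. Let $j$ be a moderate power of two. Starting from $G=1$, apply (Sk) with $\Psi=2\ph$ and $s=n+j,\dots,n+1$, each time to the coefficients found in the previous step. This gives
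$$1=\sum_{\iota\in\{1,\dots,N\}^j}h_\iota b_{\iota_1}\dotsm b_{\iota_j},\qquad\int|h_\iota|^2|b|^{-2n-2}e^{-2\ph}\le(n+1)^j.$$
By (\ref{meanvalue}), $(n+1)^{-j}h_\iota\in B_J$ for a moderate $J$ which does not depend on $j$. Take $Q$ from (\ref{bounded}). Repeated use of Cauchy--Schwarz gives $L(b_{\iota_1}^2\dotsm b_{\iota_j}^2)\le\max_\nu L(b_\nu^{2j})$. Hence
$$1=L(1)\le N^j(n+1)^jQ\,(2(n+1)N)^{-j}=2^{-j}Q,$$
which is false for a suitable moderate $j$.
\end{proof}

The following is a simultaneous version of the reweighting used in \cite{bks} to fix the value of a scalar.

\begin{lemma}\label{reweight}
Let $L$ be a state and $(b_\nu)$ admissible with $b_\nu\preceq_L\be_\nu$. Let $N$ and $1/\ep$ be moderate and $1/\tau$ quasipolynomial. Let $\cF_1,\dots,\cF_N$ be families with admissible union, each containing the constant $\tau>0$. Then there are a state $L'$, numbers $\lambda_i\ge\tau$ and $a_i\in\cF_i$ with
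$$b_\nu\preceq_{L'}(1+\ep)\be_\nu,\qquad a\preceq_{L'}(1+\ep)\lambda_i\quad(a\in\cF_i),\qquad a_i^2-\lambda_i^2\preceq_{L'}\ep\lambda_i^2.$$
If $N=1$, then moreover $\lambda_1^2\ge L(a^2)$ for all $a\in\cF_1$.
\end{lemma}

\begin{proof}
Choose a long $q$ such that $p=q^5$ is allowed both in the definition of the state $L$ and in the relations $b_\nu\preceq_L\be_\nu$. All degrees below are at most $Kq^4$ times a moderate number, so they are within the range of $L$. Let $Q$ be as in (\ref{bounded}) for the union of the $\cF_i$. For $k\in\{0,\dots,2q^3\}^N$ put
$$W(k):=\max\{L(a_1^{2k_1}\dotsm a_N^{2k_N})\mid a_i\in\cF_i\}>0,\qquad R_i(k):=\frac{W(k+\ee_i)}{W(k)},$$
where $\ee_i$ is the $i$-th unit vector. By Cauchy--Schwarz, $R_i(k)$ is nondecreasing in $k_i$. It is at least $\tau^2$ when $k_i=0$, and always at most $Q^2$. By telescoping, the average of
$$\sum_{i=1}^N\log\frac{R_i(k+q\ee_i)}{R_i(k-q\ee_i)}$$
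over $k\in\{q,\dots,q^3\}^N$ is at most $4Nq\log(Q/\tau)/(q^3-q)\le1/q$. Fix a $k$ for which the sum is at most $1/q$, and put $\lambda_i:=R_i(k)^{1/2}$. Then
\begin{equation}\label{window}
W(k\pm q\ee_i)\le3\lambda_i^{\pm2q}W(k).
\end{equation}
If $N=1$, then $\lambda_1^2\ge R_1(0)=W(1)$, which is the last claim.

Let $a_1,\dots,a_N$ attain $W(k)$, put $s:=\prod_ia_i^{k_i}$, and let $L'$ be the reweighting of $L$ by $s^2$. The binary form $k_ix^{2k_i+2q}+qy^{2k_i+2q}-(k_i+q)x^{2k_i}y^{2q}$ is nonnegative, and hence a sum of squares. Substituting $a_i$ and $a\in\cF_i$, we get
$$L'(a^{2q})\le W(k+q\ee_i)/W(k)\le3\lambda_i^{2q}.$$
This gives the second relation. For $t>0$ and $2j\le q$,
$$t^q+t^{-q}\ge(1+|t-1|)^q\ge(q/2j)^{2j}(t-1)^{2j}.$$
Put $t=x^2/\lambda_i^2$ and multiply by $x^{2k_i}$. The difference of the outer terms becomes a nonnegative polynomial in $x$, hence a sum of squares. Substituting $a_i$ and using (\ref{window}), we get
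$$L'((a_i^2/\lambda_i^2-1)^{2j})\le6(2j/q)^{2j}\le\ep^{2j}\qquad(1\le j\le\sqrt q).$$
This is the third relation. The first holds because, for $j=q^4$,
\[L'(b_\nu^{2j})\le\frac{L(s^4)^{1/2}L(b_\nu^{4j})^{1/2}}{W(k)}\le(Q/\tau)^{2Nq^3}\be_\nu^{2j}\le((1+\ep)\be_\nu)^{2j}.\qedhere\]
\end{proof}

A quantitative form of Oka--Weil approximation carries this over to holomorphic functions.

\begin{lemma}\label{shrink}
Let $\Omega$ be charged, $N$ and $1/\ep$ moderate, and $1/\tau$ quasipolynomial.
\begin{enumerate}[(i)]
\item Let $\cH_1,\dots,\cH_N$ be families of real holomorphic functions on $\Omega$, each containing the constant $\tau>0$. Suppose that the number of these functions and their moduli have a common quasipolynomial bound. Then there are a charged $\Omega'\subseteq\Omega$, numbers $\lambda_i$ and $h_i\in\cH_i$ such that $|h|\le\lambda_i\le2|h_i|$ on $\Omega'$ for all $i$ and $h\in\cH_i$.
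\item If $w$ is real holomorphic on $\Omega$ and $|w|\le1$, then there are a charged $\Omega'\subseteq\Omega$ and $\lambda\in\R$ with $|w-\lambda|\le\ep$ on $\Omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cH_i$ be as in (i) and $\ep':=\min\{\ep,1\}/100$. Let $L$ and $(b_\nu)\subseteq B_J$ show that $\Omega$ is charged, with $b_\nu\preceq_L1/16$. By (\ref{bounded}), we may add to $(b_\nu)$ a good basis of $B_J$ divided by a quasipolynomial number. Put $\be(z):=\max_\nu|b_\nu(z)|$. On $\{\be<1\}\subseteq\Omega$, all elements of $B_J$ and their gradients now have a quasipolynomial bound. So this set has quasipolynomial diameter, and $\min\{\be,1\}$ has a quasipolynomial Lipschitz constant.

Let $\chi:=\min\{1,\max\{0,3-4\be\}\}$ and $h\in\cH_i$. Apply (H1) to $\omega=\bar\partial(\chi h)$ and $\Psi=2j\log\max\{1,4\be\}$. Since $\omega$ is supported in $\{\frac12\le\be\le\frac34\}$, we get $v$ such that $\chi h-v$ is entire and
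$$\int|v|^2\max\{1,4\be\}^{-2j}(1+|z|^2)^{-2}\le Q_14^{-j}.$$
The function $v$ is holomorphic on $\{\be<\frac14\}$, so the mean value inequality gives $|v|\le Q_22^{-j}$ on $\{\be<\frac18\}$. Here $Q_1$ and $Q_2$ are quasipolynomial and independent of $j$ and $h$. Choose a moderate $j$ with $Q_22^{-j}\le\ep'\tau$, and make $\chi h-v$ real. By (\ref{meanvalue}), the results form an admissible family of polynomials $\tilde h$ with $|\tilde h-h|\le\ep'\tau$ on $\{\be<\frac18\}$. For $h=\tau$ we take $\tilde h=\tau$.

Apply Lemma \ref{reweight} with $\ep'$ to the families $\{\tilde h\mid h\in\cH_i\}$. We get $\lambda_i\ge\tau$ and $h_i\in\cH_i$ such that the set $\Omega'$ defined by
$$\be<\tfrac18,\qquad|\tilde h|<(1+2\ep')\lambda_i\quad(h\in\cH_i),\qquad|\tilde h_i^2-\lambda_i^2|<2\ep'\lambda_i^2$$
for all $i$ is charged. On $\Omega'$ we have $|h|\le(1+3\ep')\lambda_i$ and $|h_i^2-\lambda_i^2|\le5\ep'\lambda_i^2$. This gives (i), with $(1+3\ep')\lambda_i$ in place of $\lambda_i$.

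For (ii), take $N=1$, $\tau=1$ and $\cH_1=\{w+3,1\}$. As $\Omega'\ne\emptyset$ and $2\le|w+3|\le4$, the same inequalities force $h_1=w+3$ and $\lambda_1\le5$. Since $|w+3+\lambda_1|\ge\lambda_1$, we get $|w+3-\lambda_1|\le25\ep'\le\ep$.
\end{proof}

We come to the central step.

\begin{lemma}\label{realpoint}
Each charged set contains a point of $\R^n$ for infinitely many indices.
\end{lemma}

\begin{proof}
Let $L$ and $(b_\nu)$ show that the set is charged, with $b_\nu\preceq_L2^{-n-2}$. For $i=0,\dots,n$ we construct a charged set $\Omega$, a real holomorphic map $\psi\colon\Omega\to\C^n$, admissible polynomials $u_1,\dots,u_i$ and a quasipolynomial $Q\ge1$ such that, with $\De:=\det(\partial_ku_j)_{j,k\le i}$,
\begin{equation}\label{invariant}
u_1=\dots=u_i=0,\quad|\De|\ge\frac1Q,\quad|b_\nu|\le2^{i-n-1},\quad|a|\le Q\ \ (a\in B_5)\quad\text{on }\psi(\Omega).
\end{equation}
For $i=0$ we have $\De=1$. We let $\psi$ be the identity on the set where all $|b_\nu|<2^{-n-1}$ and a good basis of $B_5$ has modulus less than $2\La^{60n}$.

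Suppose that (\ref{invariant}) holds for some $i<n$. We shall shrink $\Omega$ three times by Lemma \ref{shrink}, keeping its name. By Lemma \ref{products}(i), each admissible family has a quasipolynomial bound on $\psi(\Omega)$.

\smallskip
\emph{The curves.} By Lemma \ref{shrink}(i) for $\{\De\circ\psi,1/(3Q)\}$, we may assume that $|\De|\le\lambda_0\le2|\De|$ on $\psi(\Omega)$ for a number $\lambda_0$. The map $U:=(u_1,\dots,u_i,X_{i+1},\dots,X_n)$ has Jacobian determinant $\De$. Choose a moderate $J\ge8$ such that $B_J$ contains the components of $U$ as well as $\De$, $\De/\lambda_0$ and the $2^{n+1}b_\nu$. Enlarge $Q$ so that it bounds all elements of $B_J$ on $\psi(\Omega)$. Let $\cF\subseteq B_J$ consist of
$$e_\nu/Q,\qquad X_{i+1}/Q,\qquad\De/\lambda_0,\qquad2^{n+1-i}b_\nu,$$
where $(e_\nu)$ is a good basis of $B_J$. All these have modulus at most $1$ on $\psi(\Omega)$.

For $y\in\psi(\Omega)$, let $\ga_y$ be the germ with $\ga_y(0)=y$ and $U(\ga_y(t))=U(y)+t\ee_{i+1}$. It is an integral curve of the rational vector field $\xi:=(U')^{-1}\ee_{i+1}$, where $U'$ is the Jacobian matrix. Hence
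$$a(\ga_y(t))=\sum_{j\ge0}a_j(y)t^j,\qquad\text{where }a_j:=\xi^ja/j!.$$
The field $\De\xi$ has admissible coefficients. By the quotient rule, the $\De^{2j}a_j$, with $a\in\cF$ and $j$ below a moderate bound, form an admissible family of polynomials.

\smallskip
\emph{Their radius.} Put $Q':=\La^{10n}Q$ and choose a moderate $T\in\N$ with $2^T\ge Q'^{30n}$. Apply Lemma \ref{shrink}(i) to
$$\cH_j:=\{a_j\circ\psi\mid a\in\cF\}\cup\{Q^{-2T}/3\}\qquad(1\le j\le2T),$$
obtaining $\lambda_j$ and $h_j$. Put $\mu_j:=64^{\max\{0,j-T\}}$. Let $\rho$ be the largest number with $\lambda_j\le\mu_j\rho^{-j}$ for $1\le j\le2T$, and let $k$ be an index where equality holds. Since $X_{i+1}/Q\in\cF$, we have $\lambda_1\ge1/Q$ and so $\rho\le Q$. Therefore $\lambda_k\ge Q^{-2T}$, and $h_k$ is not the added constant. So $h_k=\hat a_k\circ\psi$ for some $\hat a\in\cF$. Also $1/\rho$ is quasipolynomial, because $\lambda_k\le2|h_k|$.

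Lemma \ref{continuation} applies to $t\mapsto\ga_y(\rho t)$, with $Q'$ in place of $Q$. Thus $\ga_y$ is holomorphic for $|t|\le\rho/4$, and on this disc
\begin{equation}\label{oncurve}
|\De\circ\ga_y|\ge1/(4Q'),\qquad|a\circ\ga_y|\le2\quad(a\in\cF).
\end{equation}
Cauchy's estimate gives $|a_j(y)|\le2(4/\rho)^j$, and $\mu_j\ge8^j$ for $j\ge2T$. Consequently
\begin{equation}\label{allj}
|a_j(y)|\le\mu_j\rho^{-j}\qquad\text{for all $j\ge0$, $a\in\cF$, $y\in\psi(\Omega)$.}
\end{equation}

\smallskip
\emph{The slide.} Consider the real rational function $w:=\hat a_{k-1}/(\rho\lambda_k)$. Differentiating the series of $\hat a\circ\ga_y$ a total of $k-1$ times, we find
$$w(\ga_y(\rho s))=\sum_{j\ge0}w_js^j,\qquad w_j=\binom{k-1+j}j\frac{\rho^{j-1}\hat a_{k-1+j}(y)}{\lambda_k}.$$
Put $A:=128T$ and $\si:=1/(16A^2)$. From $\lambda_k=\mu_k\rho^{-k}\le2|\hat a_k(y)|$ and (\ref{allj}) we get
$$|w_0|\le1,\qquad|w_1|\ge\tfrac12,\qquad|w_j|\le A^j\quad(j\ge2).$$
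By Lemma \ref{shrink}(ii), we may assume that $|w_0-\lambda|\le\si/8$ for all $y\in\psi(\Omega)$ and one $\lambda\in\R$. For $|s|\le\si$, the sum $\sum_{j\ge2}w_js^j$ has modulus at most $\si/8$ and its derivative has modulus at most $\frac14$. By Rouch\'e's theorem, for each $z\in\Omega$ the equation
$$w(\ga_{\psi(z)}(\rho s))=\lambda$$
has exactly one solution $s(z)$ with $|s(z)|<\si$. The derivative of the left side has modulus at least $\frac14$ there. So $s(z)$ is holomorphic, and it is real by uniqueness. Put
$$\psi'(z):=\ga_{\psi(z)}(\rho s(z)),\qquad u_{i+1}:=\De^{2k}(w-\lambda).$$
Then $\psi'$ is real holomorphic, $u_{i+1}$ is an admissible polynomial, and $u_1,\dots,u_{i+1}$ vanish on $\psi'(\Omega)$. By Cramer's rule the new Jacobian minor is $\De\cdot\xi u_{i+1}$. On $\psi'(\Omega)$ it equals $\De^{2k+1}\xi w$, so its modulus is at least $(4Q')^{-2k-1}/(4\rho)$. The other conditions in (\ref{invariant}) for $i+1$ follow from (\ref{oncurve}). This completes the induction.

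\smallskip
For $i=n$, the values of $\psi$ are isolated zeros of $(u_1,\dots,u_n)$, so $\psi$ is locally constant. Suppose that, for all large indices, none of them is real. Let $w(z):=\pm\sqrt{-1}$, with the sign of the first nonzero entry of $\operatorname{Im}\psi(z)$. This function is locally constant and satisfies $w(\bar z)=\overline{w(z)}$. That contradicts Lemmas \ref{shrink}(ii) and \ref{nonempty}. So for infinitely many indices $\psi$ takes a real value $x$, and $|b_\nu(x)|\le\frac12$ for all $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rounding}]
In our sequence of counterexamples, $p$ is long, $L$ is a state and $b\preceq_L9/10$. Apply Lemma \ref{reweight} twice with $\ep=1/100$, keeping the relations already known. First use the single family $\{a,1\}$. This gives $a_0\in\{a,1\}$ and $\lambda_0\ge1$ with $\lambda_0^2\ge L(a^2)$. Then use the $m$ families $\{g_i,\tau\}$ with $\tau:=1/(2\La)$, which gives $a_i$ and $\lambda_i$. The resulting state $L'$ satisfies $b\preceq_{L'}0.92$ and $a_0^2-\lambda_0^2\preceq_{L'}\lambda_0^2/4$.

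Let $1\le i\le m$. If $a_i=\tau$, then $\lambda_i\le1.1\tau$ and so $\La g_i\preceq_{L'}3/4$. In this case put $b_i:=\La g_i$. If $a_i=g_i$, we use that $L'$ is nonnegative on
$$(g_i-\lambda_i)^{2j}\big((g_i+\lambda_i)^{2j}-\lambda_i^{2j}\big)\in M(\bar g,4jK)$$
for $j$ up to a long bound. It follows that $b_i:=g_i/\lambda_i-1\preceq_{L'}\ep$.

So the set where $|b|<1$, $|a_0^2-\lambda_0^2|<\lambda_0^2/2$ and all $|b_i|<1$ is charged. By Lemma \ref{realpoint} it contains a real point $x$ for some index. There $g_i(x)\ge-1/\La$ and $L(a^2)\le\lambda_0^2\le2a_0(x)^2$. Thus this index is not a counterexample, a contradiction.
\end{proof}

\subsection{The degree bounds}

Proposition \ref{rounding} needs a controlled weight, and it shows in turn that a weight up to twice as large is controlled. This lets us pass from the hypercube to $S_\de(\bar g)$ in $O(\ell)$ steps. The factor $\sqrt\ka$ then comes from the growth of Chebyshev polynomials just outside of their interval, as in \cite{ste,hs,zg}. We use Markov's inequality: on an axis-parallel cube of side $h$, we have $\max|\partial_ja|\le(2/h)(\deg a)^2\max|a|$.

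\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the $1-X_j^2$ are among the $g_i$. This increases $m$ by $n$ and the final degree by at most $D$. For $T_\al:=\prod_jT_{\al_j}(X_j)$ we have
\begin{equation}\label{cheb}
1-T_\al^2\in M(\bar g,2|\al|).
\end{equation}
This follows by telescoping, since $1-T_k^2$ is $1-X^2$ times a square. Hence $1\pm T_\al=\frac12(1\pm T_\al)^2+\frac12(1-T_\al^2)\in M(\bar g,2|\al|)$. So, within the space of polynomials of degree at most $k$, the constant $1$ is an interior point of the cone cut out by $M(\bar g,2k)$. By separation, for $\deg h\le k$,
\begin{equation}\label{duality}
L(h)>0\text{ for all }L\in\cL(k)\implies h\in M(\bar g,2k).
\end{equation}

We prove (i). With a large constant $C_1$ depending only on $n$, put
$$F:=\frac{f-1/2}\ka,\qquad R:=\frac{4nD^2d^2}\de,\qquad\La:=C_1e^mR\ka,\qquad K:=10n+D+d,$$
and let $p$ be as in Proposition \ref{rounding}. On $[-1,1]^n$ we have $|\partial^\al g_i|\le D^{2|\al|}$. Hence each point of $S_{\de/2}(\bar g)$ lies in a cube of side $\de/(2nD^2)$ contained in $S_\de(\bar g)$. There $1/(2\ka)\le F\le1$, so $|\partial^\al F|\le R^{|\al|}$ on $S_{\de/2}(\bar g)$.

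For $h\in\rx$ let
$$v_h(z):=\log\max\big\{1,\ \max_{\al\in\N^n}R^{-|\al|}|\partial^\al h(z)|\big\}.$$
This function is plurisubharmonic. It has Lipschitz constant $\sqrt nR$, because each term of the maximum has gradient at most $\sqrt nRe^{v_h}$. We have $v_{g_i}=0$ on $[-1,1]^n$ and $v_F=0$ on $S_{\de/2}(\bar g)\ne\emptyset$. In particular $v_F\le2nR$ on $[-1,1]^n$. For $0\le s\le1$,
$$\ph_s(z):=10n\log(\La(1+|z|))+\max_iv_{g_i}(z)+s\,v_F(z)$$
is a weight of order $K$, and $g_i\in B_1(\ph_s)$.

Suppose that $x\in\R^n$ satisfies $g_i(x)\ge-1/\La$ for all $i$. The nearest point $y\in[-1,1]^n$ has $|x_j-y_j|\le1/\La$. Taylor expansion at $y$ gives $|g_i(x)-g_i(y)|\le e^{nD^2/\La}-1\le\de/4$, so $y\in S_{\de/2}(\bar g)$. In the same way $|F(x)-F(y)|\le e^{nR/\La}-1\le1/(4\ka)$. Thus every point $x$ provided by Proposition \ref{rounding} satisfies
\begin{equation}\label{atx}
0<F(x)\le\tfrac54,\qquad\ph_s(x)\le11n\ell\quad(0\le s\le1).
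\end{equation}

\smallskip
\emph{Controlling $\ph_1$.} Let $s_0$ be the largest power of $\frac12$ with $s_0\le1/(2nR)$. Then $\ph_{s_0}\le11n\ell$ on $[-1,1]^n$. So each $a\in B_5(\ph_{s_0})$ is a combination of at most $(5K+1)^n$ polynomials $T_\al$, $|\al|\le5K$, with coefficients of modulus at most $2^n\La^{55n}$. By (\ref{cheb}), $\ph_{s_0}$ is controlled in degree $10K$.

Now let $s\le\frac12$ and let $\ph_s$ be controlled in degree $r$. Let $L\in\cL(r+20Kp)$ and $a\in B_5(\ph_{2s})\subseteq B_{10}(\ph_s)$. Proposition \ref{rounding} with $b=0$, together with (\ref{atx}), gives $L(a^2)\le2\La^{110n}+2$. So $\ph_{2s}$ is controlled in degree $r+20Kp$. After $O(\ell)$ steps we find that $\ph_1$ is controlled in some degree $r=O(Kp\ell)$.

From now on we use $\ph_1$, and we put $r_1:=r+20Kp$. Proposition \ref{rounding} with $a=F$ and $b=0$ shows that $|L(F)|\le3$ for all $L\in\cL(r_1)$.

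\smallskip
\emph{Improving the lower bound for $F$.} Let $1/(8\ka)\le\eta\le3/2$ and $k\ge r_1$. Assume that $L(F)\ge-2\eta$ for all $L\in\cL(k)$. Choose an integer $N=O(p\ell/\sqrt\eta)$ with
$$H:=\tfrac14(1+\sqrt\eta/2)^{2N}\ge5(4\La)^{2p},$$
and put $k':=k+2d(N+p)$. We claim that $L(F)\ge-\eta$ for all $L\in\cL(k')$.

Suppose that $L\in\cL(k')$ and $L(F)<-\eta$. A univariate $h$ of degree at most $2(N+p)$ which is nonnegative on $[-2\eta,3]$ has the form $(t+2\eta)\si_1+(3-t)\si_2$ with sums of squares $\si_i$ of degree at most $2(N+p)$, by the Markov--Luk\'acs theorem. So $L(h(F))\ge0$ by (\ref{squares}).

Let $P$ be $T_N$ transplanted to $[-\eta/2,3]$. Then $P^2\le1$ on this interval, and $P(t)^2\ge T_N(1+\eta/8)^2\ge H$ for $t\le-3\eta/4$. Hence, on $[-2\eta,3]$,
$$P(t)^2\ge H\,\frac{-4t-3\eta}{5\eta},\qquad P(t)^2\Big(1+\frac{4t}{5\eta}\Big)^{2p}\le\Big(\frac35\Big)^{2p}P(t)^2+\La^{2p}.$$
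The first inequality gives $L(P(F)^2)\ge H/5$. Let $L'\in\cL(r_1)$ be the reweighting of $L$ by $P(F)^2$, and $b:=1+4F/(5\eta)\in B_1(\ph_1)$. The second inequality gives
$$L'(b^{2p})\le(3/5)^{2p}+4^{-2p}\le(9/10)^{2p}.$$
Proposition \ref{rounding} yields a point $x$ with $|b(x)|<1$, and so $F(x)<0$. This contradicts (\ref{atx}) and proves the claim.

Apply the claim with $\eta=\frac32,\frac34,\dots$ until $\eta\le1/(4\ka)$. The increments of $k$ are bounded by a geometric series. We arrive at
$$k=O\big((K+d\sqrt\ka)p\ell\big)$$
such that $L(f)=\ka L(F)+\frac12\ge\frac14$ for all $L\in\cL(k)$. By (\ref{duality}), $f\in M(\bar g,2k)$. This proves (i), because $p=\lceil\ell^{c_1}\rceil$, $\ell=O(m+\log(2Dd\ka/\de))$, and constant factors can be absorbed in the exponent $c$.

For (ii), put $d=\ka=1$ and use the weight $\ph_0$, which does not involve $F$. As above, it is controlled in degree $10K$. If $\cL(10K+20Kp)$ were non-empty, Proposition \ref{rounding} with $a=b=0$ would give a point $x$, and hence a point $y\in S_{\de/2}(\bar g)$. So this set of functionals is empty, and (\ref{duality}) applies to $h=-1$.
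\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Scale the $g_i$ so that $\|g_i\|_\infty\le1$. By Theorem \ref{putinar}, the hypotheses of Theorem \ref{main} on $\bar g$ hold for some $D$. The constants $C_2,\dots,C_5\ge1$ below depend only on $\bar g$. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{bcr}, each point of $S_\de(\bar g)$ has distance at most $C_2\de^{1/C_3}$ from $S$.

Suppose that $R\ge d\ka$ and $|\partial^\al f|\le f^*R^{|\al|}$ on $S$ for all $\al\ne0$. Put $\de:=(4nC_2R)^{-C_3}$. By Taylor expansion, each value of $f$ on $S_\de(\bar g)$ differs from one of its values on $S$ by at most $(e^{1/4}-1)f^*\le f^*/2$. So $1\le2f/f^*\le3\ka$ on $S_\de(\bar g)$, and Theorem \ref{main} gives
$$f\in M(\bar g,C_4d\sqrt\ka\log^c(2R)).$$

By Markov's inequality we can take $R=d^2\|f\|_\infty/f^*$. This gives (i). If $S$ contains a ball, then Chebyshev's growth estimate on the lines through its center gives $\|f\|_\infty\le C_5^d\max_Sf$, so (ii) follows from (i).

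For (iii) we use a theorem of Paw\l ucki and Ple\'sniak \cite{pp}. If a compact semialgebraic set $S$ is the closure of its interior, then there is $s\ge1$ such that $\max_S|\partial_ja|\le sd^s\max_S|a|$ for all $j$, all $d\ge1$ and all $a$ of degree at most $d$. So we can take $R=sd^s\ka$.
\end{proof}

\section{The lower bounds}\label{examples}

Part (i) of Theorem \ref{lower} is Stengle's example \cite{ste} with $T_d$ in place of $X$. For (ii) and (iii) we construct a functional whose signs follow the pattern of the monomial semiorderings of Jacobi and Prestel (compare \cite[Example 6.3.1]{pd}).

\begin{proof}[Proof of Theorem \ref{lower}]
The module in (i) is archimedean because $2-X^2-(1-X^2)^3(X^2+1)$, plus a suitable constant, is nonnegative on $\R$ and hence a sum of squares. The other two modules contain $1\pm X$ and $1\pm Y$. They are archimedean because $2(1-X^2)=(1-X)^2(1+X)+(1+X)^2(1-X)$, and likewise for $Y$.

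(i) Let $f:=1-T_d^2+1/\ka=\si_0+\si_1(1-X^2)^3$ in degree $k$. Put $P:=\si_1(1+X)^3(1-X)^2$ and $t:=1/(\ka d^2)$. Then $(1-x)P(x)\le f(x)$ on $\R$. On $[-1,1]$ we have $f(x)\le2d^2(1-x)+1/\ka$, so $0\le P\le3d^2$ on $[-1,1-t]$. On the other hand $f(1+t)\le-1/\ka$, so $P(1+t)\ge d^2$.

Markov's inequality gives $|P^{(j)}(1-t)|\le3d^2(2k^2)^j$. Hence $|P''|\le12d^2k^4e^{4k^2t}$ on $[1,1+t]$. Since $P(1)=P'(1)=0$, we get $1\le6(k^2t)^2e^{4k^2t}$. This forces $k^2t\ge1/9$.

\smallskip
For the other two parts, let $J\ge1$ be an integer and $\x=(X,Y)$. For $\al\in\N^2$ put
$$w(\al):=10^{\al_1^2+\al_2^2-10J|\al|},\qquad L_0(\x^\al):=\ep_\al w(\al),$$
where $|\al|=\al_1+\al_2$, and $\ep_\al=-1$ if $\al_1$ and $\al_2$ are both odd and $\ep_\al=1$ otherwise. For $s=\sum_\al s_\al\x^\al$ let $N_\ga:=\sum_\al s_\al^2w(2\al+\ga)$. We have
$$w(\al+\be+\ga)=10^{-\|\al-\be\|_2^2}\sqrt{w(2\al+\ga)w(2\be+\ga)},\qquad\sum_{0\ne v\in\Z^2}10^{-\|v\|_2^2}<\frac12.$$
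Therefore $|L_0(\x^\ga s^2)-\ep_\ga N_\ga|\le N_\ga/2$. If $\deg s\le J$ and $\ga\in\{0,1\}^2$, then also $N_{\ga+\ee_j}\le10^{-3}N_\ga$. It follows that
\begin{equation}\label{positive}
L_0(gs^2)\ge0\qquad\text{if }\deg s\le J,
\end{equation}
for $g=1$ and for each generator $g$ in (ii) and (iii).

(iii) By (\ref{positive}), $L_0$ is nonnegative on $M(\bar g,2J)$. But $L_0(1+aXY)=1-aw(1,1)$ is negative for large $a$.

(ii) The set $S(\bar g)$ consists of the points of the standard triangle with $xy=0$ or $x+y\ge\frac12$. So $1\le f\le2$ on it. Let $J:=\lfloor d/70\rfloor\ge3$. Let $L$ agree with $L_0$ on the monomials of degree at most $J$ and vanish on all others. Write $|s|_1$ for the sum of the absolute values of the coefficients of $s$.

The value $L(g_is^2)$ does not change if we truncate $s$ to degree $J$. Moreover $w(\al)\le10^{-7J^2}$ for $J<|\al|\le3J$, and $|g_i|_1\le5$. So (\ref{positive}) gives
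$$L(g_is^2)\ge-5\cdot10^{-7J^2}|s|_1^2\qquad\text{for all $s$ and $0\le i\le4$.}$$
Suppose that $f=\sum_{i,j}g_is_{ij}^2$ in degree $k$. On the square $[0.3,0.4]^2$ all $g_i$ exceed $1/100$, so $\sum s_{ij}^2\le200$ there. Expanding in the Legendre polynomials of this square, we get $\sum|s_{ij}|_1^2\le C^k$ with an absolute constant $C$. Hence
$$L(f)\ge-5C^k10^{-7J^2}.$$

On the other hand, $f=1+2^dXY(1-X-Y)^d$. For $j\ge1$, the absolute values of its coefficients in degree $2+j$ add up to at most $2^d(2d)^j$. If $2+j\le J$, the corresponding monomials have $w(\al)\le10^{-9Jj}w(1,1)$. Since $2^dw(1,1)\ge2^{70J}10^{2-20J}\ge100$, we obtain
$$L(f)\le1-2^dw(1,1)\Big(1-\sum_{j\ge1}(2d\cdot10^{-9J})^j\Big)\le-49.$$
Therefore $C^k\ge10^{7J^2}$, which gives $k\ge c'd^2$.
\end{proof}

\end{document}
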